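\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{coro}[propo]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\hf}{\widehat f}
\newcommand{\hg}{\widehat g}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}

\title{Multiplying Densities from Their Samples:\\ Minimax Rates for Fusion, Pooling and Tempering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merging subposteriors, pooling experts and tempering a generative model all call for a draw from a product of powers of densities. Often these densities can be sampled but not evaluated. Existing samplers multiply kernel density estimates or accept samples that nearly coincide, and the best possible accuracy has been unknown. We determine it. Given $n$ samples from each of $m$ densities on the $d$-dimensional torus that are $s$-H\"older and bounded below, the minimax total variation error of one draw from their normalized product is of exact order $n^{-\gamma/d}$, where
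\[
\gamma=s+\frac1{m-1}\min\Big\{s,\frac{2(s+d)}{d+2}\Big\}.
\]
We also obtain the exact order for arbitrary real powers of the factors. The results hold for every smoothness and dimension, with no logarithmic gap. The optimal sampler works in windows that hold a bounded number of points, and selects near-collisions in such a way that the selection bias does not depend on location. The matching lower bounds come from the nonnegativity of probabilities, which produces an elbow at $s=2$ and jumps at integer values of the total power.
\end{abstract}

\section{Introduction}

Many procedures in statistics and machine learning end by multiplying densities. Divide-and-conquer Bayesian computation samples a subposterior on each machine and then needs their product \cite{Sco16,NWX14}. Products of experts \cite{Hin02} and logarithmic opinion pools \cite{GZ86} combine models in the same way. Tempering raises one density to a power, and guidance of generative models \cite{HS22} is motivated by a product with one negative power. In each case the target is
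\begin{equation}\label{eq:target}
\pi_f(y)\;\propto\; f_1(y)^{\alpha_1}\cdots f_m(y)^{\alpha_m}.
\end{equation}
If the factors are simulators, or if only their output can be communicated, then $\pi_f$ has to be sampled from samples of the $f_j$ alone.

The most studied case is the plain product, known as the \emph{fusion} problem. Wang and Dunson \cite{WD13} identify the accurate combination of samples as the main open question of the divide-and-conquer approach. Consensus Monte Carlo \cite{Sco16} averages the samples, which is exact for Gaussian factors but biased in general. Neiswanger, Wang and Xing \cite{NWX14} multiply kernel density estimates. For $s$-H\"older factors in dimension $d$ they bound the integrated squared error by $n^{-2s/(2s+d)}$, which corresponds to a total variation error of $n^{-s/(2s+d)}$. The Weierstrass rejection sampler \cite{WD13} accepts a tuple of samples when its members are within about $h$ of each other. For twice differentiable factors its error is $O(h^2)$ and its acceptance rate is of order $h^{(m-1)d}$, so $n$ proposals give an error of about $n^{-2/((m-1)d)}$. Exact methods exist \cite{DPR19,CPJR23}, but they require pointwise evaluation of the factors. The recent work \cite{CLY26} uses samples only, and estimates expectations under the product.

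These results leave the basic question unanswered: \emph{how close to $\pi_f$ can a draw be, given $n$ samples from each factor?} We know of no matching bounds for any smoothness class. The theory of density estimation does not supply them, because the law of a draw is an average over the data, and so a sampler pays for bias but not for variance. On the other hand, a sampler cannot cancel its bias with negative probabilities. We answer the question for H\"older classes by working out the balance between these two effects.

\medskip
\noindent{\bf Main Results}:
\begin{enumerate}
\item {\bf Fusion}: We find the minimax rate for the product of $m$ densities, for all $s$ and $d$. At $s=2$ it is $n^{-2m/((m-1)d)}$, against $n^{-2/(4+d)}$ and $n^{-2/((m-1)d)}$ for the two methods above. For every $m$ it is faster than $n^{-s/d}$.
\item {\bf Arbitrary powers}: We find the minimax rate for every $\alpha\in\R^m$. It depends on $\alpha$ only through the signs of the powers and the integer $\lceil\sum_j\alpha_j\rceil$.
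\item {\bf Collision sampler}: We give a rule for selecting near-collisions whose output law is known exactly up to a constant factor. Bounded local weights then correct this law to the optimal order, with no logarithmic loss.
\item {\bf Positivity barrier}: We prove matching lower bounds for all samplers. For $s>2$ they show that the second-order bias of a collision can be removed only in part, which gives the exponent $2(s+d)/(d+2)$.
\end{enumerate}

Section~\ref{sec:problem} states the rates. Sections~\ref{sec:local} and~\ref{sec:sampler} construct the sampler, and Section~\ref{sec:barrier} explains why it is optimal. Related techniques are discussed in Section~\ref{sec:discussion}, and the proofs follow.

\section{Sampling from samples}\label{sec:problem}

Let $\T=\R^d/\mathbb Z^d$ with the sup-distance, and let $Q(y,u)$ be the cube with center $y$ and radius $u$. For $s>0$, let $\|g\|_s$ be the maximum of the sup norms of the derivatives of $g$ of order at most $\lceil s\rceil-1$ and the H\"older seminorms, with exponent $s-\lceil s\rceil+1$, of the derivatives of order $\lceil s\rceil-1$. Fix $0<b<1<L$, and let $\cF$ be the set of probability densities $g$ on $\T$ with $g\ge b$ and $\|g\|_s\le L$.

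Fix nonzero real powers $\alpha_1,\dots,\alpha_m$. We exclude the trivial case $m=1$, $\alpha_1=1$. Write $v^\alpha=\prod_jv_j^{\alpha_j}$, so that $\pi_f=f^\alpha/\int f^\alpha$ for $f=(f_1,\dots,f_m)\in\cF^m$. A \emph{sampler} is a randomized map that takes $n$ i.i.d.\ samples from each $f_j$, independent across $j$, and returns a point $Y\in\T$. It may depend on the class and on $\alpha$. If $P_f$ is the law of $Y$, averaged over the samples, the minimax error is
\[
R_n=\inf_{\text{samplers}}\ \sup_{f\in\cF^m}\TV(P_f,\pi_f).
\]
Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $d,s,b,L,m,\alpha$, unless stated otherwise. Define
\[
A=\sum_{j=1}^m\alpha_j,\qquad k=\lceil A\rceil,\qquad
\sigma=\min\Big\{s,\frac{2(s+d)}{d+2}\Big\}.
\]
Thus $\sigma=s$ exactly when $s\le2$. The exponent of the rate is
\begin{equation}\label{eq:gamma}
\gamma=\begin{cases}
s&\text{if some $\alpha_j<0$},\\
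2s&\text{if all $\alpha_j>0$ and $A\le1$},\\
s+\sigma/(k-1)&\text{if all $\alpha_j>0$ and $A>1$}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:upper}
For all $s>0$, $d\ge1$ and $n\ge1$, we have $R_n\le Cn^{-\gamma/d}$.
\end{thm}

\begin{thm}\label{thm:lower}
For all $s>0$, $d\ge1$ and $n\ge1$, we have $R_n\ge cn^{-\gamma/d}$.
\end{thm}

The proofs are in Sections~\ref{sec:pfupper} and~\ref{sec:pflower}. Together the theorems say that order $\eps^{-d/\gamma}$ samples are necessary and sufficient for accuracy $\eps$. Table~\ref{tbl:rates} lists the main special cases.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Task & Target & $\gamma$ for $s\le2$ & $\gamma$ for $s>2$\\
\midrule
Fusion & $f_1\cdots f_m$ & $\frac{m}{m-1}s$ & $s+\frac{2(s+d)}{(m-1)(d+2)}$\\[3pt]
Sharpening & $f^\beta$, $\beta>1$ & $\frac{\lceil\beta\rceil}{\lceil\beta\rceil-1}s$ & $s+\frac{2(s+d)}{(\lceil\beta\rceil-1)(d+2)}$\\[3pt]
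Flattening & $f^\beta$, $0<\beta<1$ & $2s$ & $2s$\\
Logarithmic pool & $f_1^wf_2^{1-w}$, $0<w<1$ & $2s$ & $2s$\\
Guidance & $f_1^{1+w}f_2^{-w}$, $w>0$ & $s$ & $s$\\
\bottomrule
\end{tabular}
\caption{The minimax error is of order $n^{-\gamma/d}$.}
\label{tbl:rates}
\end{table}

\section{Bounded local estimates}\label{sec:local}

Our sampler proposes a point and keeps it with a random probability. The mean of this probability has to be accurate. Its variance is irrelevant, but its value must always lie in $[0,1]$. We therefore need estimates that are \emph{bounded} and have small bias.

We work with Poisson samples. A sample of \emph{budget} $t$ consists of independent Poisson processes with intensities $tf_1,\dots,tf_m$. Random thinning splits it into independent samples with any budgets that sum to at most $t$. We also use a crude pilot estimate $\hf=(\hf_1,\dots,\hf_m)$ with values in $[b,L]$, computed from separate data. Until Section~\ref{sec:pfupper} the pilot is held fixed. Put
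\[
x_j(y)=f_j(y)/\hf_j(y),\qquad x(y)=(x_1(y),\dots,x_m(y)).
\]

The first lemma turns bounded estimates of a vector into a bounded estimate of a smooth function of that vector. It also shows that a single exactly unbiased input squares the bias, even when the other inputs have different biases.

\begin{lemma}\label{lem:fourier}
Fix $B\ge1$, $\kappa>0$ and a real function $G\in C_c^\infty(\R^p)$, and write $G(v)=\int\hg(\omega)e^{i\omega\cdot v}d\omega$. There are randomized real functions $W=W(\xi_1,\xi_2,\dots)$ and $W'=W'(\xi_0,\xi_1,\dots)$, depending only on $G$ and $B$, with the following properties. Let $\xi_0,\xi_1,\dots$ be independent random vectors of norm at most $B$. Let $|v|\le B$, and suppose that $|\E\xi_l-v|\le\delta l^\kappa$ for all $l\ge1$. Then
\begin{itemize}
\item[(a)] $|W|\le e\int|\hg(\omega)|\,d\omega$, and $|\E W-G(v)|\le C\delta$;
\item[(b)] $|W'|\le e\int|\hg(\omega)|(1+4B|\omega|)\,d\omega$, and if $\E\xi_0=v$, then $|\E W'-G(v)|\le C\delta^2$.
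\end{itemize}
Here $C$ depends only on $p$, $B$, $\kappa$, and bounds on the support and on finitely many derivatives of $G$.
\end{lemma}

We feed the lemma with indicators that small cubes around $y$ are empty. This gives the following estimates.

\begin{propo}\label{pro:local}
Let $\Psi:(0,\infty)^m\to\R$ be smooth. For every $t>0$ and $y\in\T$ there is an estimate $V$, computed from the pilot and a sample of budget $t$, such that
\[
|V|\le C,\qquad |\E V-\Psi(x(y))|\le Ct^{-s/d}.
\]
The constant depends on $\Psi$, but not on $t$, $y$ or the pilot.
\end{propo}

\section{The collision sampler}\label{sec:sampler}

In this section all $\alpha_j$ are positive. We add an artificial factor $f_0=\hf_0=1$, whose samples we generate ourselves, and give it the power $\alpha_0=k-A$. Put
\[
J=\{j\in\{0,\dots,m\}:\alpha_j>0\},\qquad p_j=\alpha_j/k.
\]
The $p_j$ sum to one, and $f^\alpha=\prod_{j\in J}(f_j^k)^{p_j}$ is a geometric mean of $k$-th powers. We first sample the $k$-th powers and then form their geometric mean.

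\medskip
\noindent{\bf Selecting a collision}: Let $k\ge2$ and $h<1/6$. Let $\cX$ be the union of independent Poisson processes with intensities $tf_j$, $j\in J$, where each point carries its label $j$. A \emph{cluster} is an ordered $k$-tuple of distinct points of $\cX$ that all lie within distance $h$ of the first. A cluster is \emph{removable} if deleting its points leaves no cluster in $\cX$. Write $\bar f_{j,h}(y)$ for the average of $f_j$ over $Q(y,h)$.

\begin{lemma}\label{lem:cluster}
There are at most $M=(6^d(k-1)+k)^k$ removable clusters. Select one at random, giving each probability $1/M$, and fail with the remaining probability. The first point $y$ and the labels $(j_1,\dots,j_k)$ of the selected cluster have the subprobability density
\begin{equation}\label{eq:cluster}
\frac{t^k(2h)^{(k-1)d}\,\PP(\cX\text{ has no cluster})}{M}\;\; f_{j_1}(y)\prod_{i=2}^k\bar f_{j_i,h}(y).
\end{equation}
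\end{lemma}

The identity is exact. All competition between clusters is contained in the first factor, which depends on neither $y$ nor the labels and so cancels on normalization. We can therefore take $h$ of order $t^{-k/((k-1)d)}$, where the whole sample has only $O(1)$ clusters. The remaining bias comes from the averages $\bar f_{j,h}$, and for $s>2$ we reduce it by a further weight.

\begin{propo}\label{pro:power}
Let $\eps_t=0$ if $k=1$, and $\eps_t=t^{-\gamma/d}$ if $k\ge2$. For large $t$ there is a procedure with budget $O(t)$ that either fails or returns $(Y,I)\in\T\times J$, with subprobability density
\[
a\,f_j(y)^k\,(1+O(\eps_t)).
\]
The number $a\in[c,C]$ does not depend on $y$ or $j$.
\end{propo}

\noindent{\bf Forming the geometric mean}: With $x_0=1$, define
\[
S=\sum_{j\in J}p_jx_j^k,\qquad q_j=\frac{p_jx_j^k}{S},\qquad
G(v)=\prod_{j\in J}\Big(\frac{v_j}{p_j}\Big)^{p_j}-\sum_{j\in J}v_j .
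\]
Then $G$ and its gradient vanish at $p=(p_j)_{j\in J}$, and
\begin{equation}\label{eq:identity}
\hf^{\,\alpha}\,S\,\big(1+G(q)\big)=\hf^{\,\alpha}x^\alpha=f^\alpha .
\end{equation}
One \emph{trial} of the sampler has three steps, which use independent samples.
\begin{enumerate}
\item Draw $(Y,I)$ by Proposition~\ref{pro:power}.
\item Keep it with probability $c_*\,p_I\,\hf(Y)^\alpha/\hf_I(Y)^k$, where $c_*$ is a small constant.
\item Keep it with probability $(1+W')/2$, where $W'$ is given by Lemma~\ref{lem:fourier}(b) for the function $G$ cut off near $p$. The input $\xi_0$ is the unit vector with index $I$. The inputs $\xi_l$, $l\ge1$, are estimates of $q(Y)$ from Proposition~\ref{pro:local}, with budgets $t/(2l^2)$.
\end{enumerate}
After the second step, the law of $I$ given $Y$ is $q(Y)$ up to $O(\eps_t)$. The label thus provides the unbiased input that Lemma~\ref{lem:fourier}(b) requires. The sampler repeats trials with decreasing budgets until one succeeds.

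For integer powers and $s\le2$, Lemma~\ref{lem:cluster} suffices on its own, and the densities may vanish.

\begin{coro}\label{cor:vanish}
Let the $\alpha_j$ be positive integers with $A\ge2$, and let $s\le2$. Replace the conditions $f_j\ge b$ by $\int f^\alpha\ge b$. The minimax error is still of order $n^{-sA/((A-1)d)}$, and it is attained by a sampler that does not depend on $s$.
\end{coro}

\section{The positivity barrier}\label{sec:barrier}

We describe here the mechanism behind Theorem~\ref{thm:lower}. Multiply a density by $1+\tau$ on a cell that rarely contains a sample point. The probability that the output falls in this cell responds essentially like an average of $(1+\tau)^N$, where $N$ is the number of sample points in the cell. The target responds like $(1+\tau)^\beta$, where $\beta$ is the power of that density.

An average of nonnegative integer powers is increasing, so it cannot follow a negative power. It is convex, so it cannot follow a power in $(0,1)$ to second order. If the cells are too small for any of them to hold $k$ points, it grows no faster than $(1+\tau)^{k-1}$, so it cannot follow a power above $k-1$. These three obstructions give the three cases of \eqref{eq:gamma} for $s\le2$.

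The elbow comes from a fourth obstruction. When $\beta>1$, the output must respond to sample points at distance at least of order $h=n^{-k/((k-1)d)}$. For a perturbation of width $u$, this blur causes a relative error of order $(h/u)^2$. It can be cancelled only by a negative response to the perturbation, and a negative response has relative size at most of order $nu^d$. The error therefore persists when $nu^{d+2}$ is a small multiple of $h^2$. At that width it equals $u^s(h/u)^2$, which is of order $n^{-\gamma/d}$.

\section{Discussion}\label{sec:discussion}

\subsection{Collisions and closest pairs}
Short interpoint distances have Poisson limits \cite{SB78}, and the location of the closest pair in a sample from $f$ converges in law to $f^2/\int f^2$ \cite{KMT92}. Exact finite-sample laws on the line are given in \cite{Bay26}. Accepting samples that nearly coincide is also the principle of the Weierstrass sampler \cite{WD13}. Lemma~\ref{lem:cluster} searches all tuples at once and removes the selection bias exactly. For discrete distributions and integer powers, \cite{Pow26} shows that the time of the first $k$-fold collision is both necessary and, up to a constant, sufficient for exact sampling. Our third obstruction is a continuous counterpart of that necessity.

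The paper \cite{Copy26} studies the law of one generated sample over H\"older balls under a novelty constraint. It obtains first- and second-order lower bounds from nonnegative bumps on small cells, and our first two obstructions are arguments of the same type.

\subsection{Bernoulli factories and bias correction}
Simulating a function of an unknown probability is the Bernoulli factory problem \cite{KO94,NP05}. The product of Poisson length in the proof of Lemma~\ref{lem:fourier} is the Poisson estimator of \cite{BPRF06}; see also \cite{DHKN17}. The squared bias in part (b) is a one-step correction of the kind used in functional estimation \cite{RLTV08}. Windows with a bounded number of points, corrected by constants that do not depend on the density, are used for entropy estimation in \cite{KL87,GOV16}. Extrapolation across window sizes appears in \cite{SWH13,BSY19}.

\subsection{Scope}
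Our results concern one draw from independent samples, with $m$ and $d$ fixed. We have not tracked the dependence of the constants on $m$ and $d$. Outside Corollary~\ref{cor:vanish} the densities are bounded below, and the sampler knows $s$. The theorems do not give the optimal joint accuracy of many draws, and they do not cover Markov chain inputs.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:fourier}}
Fix a frequency $\omega$, and put $\nu=1+B^2|\omega|^2$ and $z(w)=1+(i\omega\cdot w-1)/\nu$. For $|w|\le B$,
\[
|z(w)|^2\le\Big(1-\frac1\nu\Big)^2+\frac{\nu-1}{\nu^2}=1-\frac1\nu .
\]
Let $N$ be an independent Poisson variable with mean $\nu$. Then $\E z(v)^N=e^{i\omega\cdot v-1}$. Define
\[
U=\prod_{l=1}^Nz(\xi_l),\qquad
U'=U+\sum_{l=1}^N\big(z(\xi_0)-z(\xi_l)\big)\prod_{1\le l'\le N,\ l'\ne l}z(\xi_{l'}).
\]
Clearly $|U|\le1$. We have $|z(\xi_0)-z(\xi_l)|\le2B|\omega|/\nu$, and $N(1-1/\nu)^{(N-1)/2}\le2\nu$ for $N\ge1$. Hence $|U'|\le1+4B|\omega|$.

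Condition on $N$, and put $z_l=z(\E\xi_l)$ and $\Delta=\sum_{l\le N}|z_l-z(v)|\le\delta|\omega|N^{\kappa+1}$. By independence, $\E[U\mid N]=\prod_lz_l$. If $\E\xi_0=v$, then $\E[U'\mid N]$ is the first-order Taylor polynomial of the product map at $(z_1,\dots,z_N)$, evaluated at $(z(v),\dots,z(v))$. The first and second partial derivatives of the product map have modulus at most one on the closed unit polydisc. Therefore
\[
\big|\E[U\mid N]-z(v)^N\big|\le\Delta,\qquad \big|\E[U'\mid N]-z(v)^N\big|\le\Delta^2 .
\]
The moments of $N$ grow polynomially in $|\omega|$, so
\[
|e\,\E U-e^{i\omega\cdot v}|\le C\delta(1+|\omega|)^C,\qquad
|e\,\E U'-e^{i\omega\cdot v}|\le C\delta^2(1+|\omega|)^C .
\]
If $G=0$, take $W=W'=0$. Otherwise draw $\omega$ from the density $\varrho\propto|\hg|$ and set $W=e\,\mathrm{Re}(\hg(\omega)U)/\varrho(\omega)$. Define $W'$ in the same way from $U'$, with $\varrho\propto|\hg|(1+4B|\omega|)$. The bounds on $|W|$ and $|W'|$ follow at once. The bias bounds follow by integrating the last display against $|\hg|$, which decays faster than every power. \qed

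\subsection{Proof of Proposition~\ref{pro:local}}
We first estimate $e^{-f_j(y)}$. The function
\[
\phi(u)=\exp\Big(-2^{-d}\int_{[-1,1]^d}f_j(y+uw)\,dw\Big)
\]
has bounded $s$-H\"older norm on $[0,1]$. Put $H=t^{-1/d}$, and suppose that $\lceil s\rceil H<1/2$. For $1\le i\le\lceil s\rceil$, thin the sample from $f_j$ to budget $t/(2i)^d$. Let $Z_i$ indicate that the thinned sample has no point in $Q(y,iH)$. Then $\E Z_i=\phi(iH)$.

Choose constants $a_i$ with $\sum_ia_i=1$ and $\sum_ia_ii^l=0$ for $1\le l<\lceil s\rceil$. By Taylor's theorem, the bounded variable $\sum_ia_iZ_i$ has mean $e^{-f_j(y)}+O(t^{-s/d})$. For the remaining, bounded, values of $t$, the estimate $0$ has the same property.

Now split the budget into parts $t/(2l^2)$, $l\ge1$, and let $\xi_l$ be the vector of these estimates computed from the $l$-th part. Its bias for $v=(e^{-f_j(y)})_j$ is at most $Ct^{-s/d}l^{2s/d}$. Apply Lemma~\ref{lem:fourier}(a) to
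\[
w\ \longmapsto\ \chi(w)\,\Psi\big(-\log w_1/\hf_1(y),\dots,-\log w_m/\hf_m(y)\big),
\]
where $\chi\in C_c^\infty((0,1)^m)$ equals one on $[e^{-L},e^{-b}]^m$. The value of this function at $v$ is $\Psi(x(y))$. Its derivatives are bounded uniformly over $\hf(y)\in[b,L]^m$. \qed

\subsection{Proof of Lemma~\ref{lem:cluster}}
Suppose that $\tau_0$ is a removable cluster. Any removable cluster $\tau$ shares a point with $\tau_0$, since otherwise $\tau_0$ would survive the deletion of $\tau$. So $\tau$ lies in the cube of radius $3h$ around the first point of $\tau_0$. This cube is covered by $6^d$ cubes of side $h$. Each of them contains at most $k-1$ points of $\cX\setminus\tau_0$, because $\cX\setminus\tau_0$ has no cluster. The large cube thus contains at most $6^d(k-1)+k$ points, which proves the bound $M$.

We use the multivariate Mecke equation \cite[Chapter 4]{LP17}. For a Poisson process $\cX$ with finite diffuse intensity measure $\mu$ and a measurable $F\ge0$, it states that
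\[
\E\sum_\tau F(\tau,\cX\setminus\tau)=\int\E F(\tau,\cX)\,\mu^{\otimes k}(d\tau),
\]
where the sum is over ordered $k$-tuples of distinct points of $\cX$. Let $F(\tau,\cX')$ be $1/M$ times the indicator that $\tau$ is a cluster with the given labels, that its first point lies in a given set, and that $\cX'$ has no cluster. The left side is the probability of selecting such a cluster. On the right side, the $i$-th point of $\tau$, for $i\ge2$, integrates to $t(2h)^d\bar f_{j_i,h}(y)$. This gives \eqref{eq:cluster}. \qed

\subsection{Proof of Proposition~\ref{pro:power}}\label{sec:pfpower}
If $k=1$, choose $I$ uniformly from $J$ and let $Y$ be a uniformly chosen point of the sample from $f_I$. This fails with probability $e^{-t}$ for every label, so the claim holds.

Let $k\ge2$, and put
\begin{equation}\label{eq:scales}
H=t^{-1/d},\qquad \rho=t^{-1/((k-1)d)},\qquad h=c_0\rho H,
\end{equation}
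where $c_0\le1$ is a small constant. Then $H\le\rho\le1$ and $\eps_t=H^s\rho^\sigma\ge h^s$. The expected number of clusters is at most $((m+1)L)^k(2c_0)^{(k-1)d}$, which is at most $1/2$ for small $c_0$. The first factor in \eqref{eq:cluster} therefore lies in $[c,C]$. Keep the selected cluster only if all its labels agree. We obtain $(Y,I)$ with density
\begin{equation}\label{eq:raw}
a\,f_j(y)\,\bar f_{j,h}(y)^{k-1},\qquad a\in[c,C].
\end{equation}
If $s\le2$, symmetry of the cube gives $\bar f_{j,h}=f_j+O(h^s)$, and the proof is complete.

Let $s>2$. Fix $y$ and $j$, and write $g=f_j$. Let $T_h$ be the operator that averages a function over cubes of radius $h$ and subtracts the function itself. By symmetry, $\|T_h\phi\|_\infty\le Ch^2\|\nabla^2\phi\|_\infty$. Put
\[
\Lambda=T_hg(y)=O(h^2),\qquad D=\Lambda/g(y).
\]
We need a bounded weight whose mean is close to $(g/\bar f_{j,h})^{k-1}(y)=(1+D)^{1-k}$. The main step is to construct an estimate $\widehat D$ with
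\begin{equation}\label{eq:Dhat}
|\widehat D|\le Cc_0^2,\qquad \E\widehat D=D+O(\eps_t),
\end{equation}
where $C$ does not depend on $c_0$. For $j=0$ take $\widehat D=0$.

Let $K$ be a smooth kernel supported in $[-1,1]^d$, with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $K_u=u^{-d}K(\cdot/u)$. Taylor's theorem gives $\|K_u*g-g\|_\infty\le Cu^s$ and $\|\nabla^2(K_u*g-g)\|_\infty\le Cu^{s-2}$. For $u\ge h$, the kernel $T_hK_u$ is supported in $Q(0,2u)$, and
\begin{equation}\label{eq:kernel}
\|T_hK_u\|_\infty\le Ch^2u^{-d-2},\qquad |(T_hK_u)*g(y)-\Lambda|\le Ch^2u^{s-2}.
\end{equation}
We use the two widths
\[
u_0=H\rho^{2/(d+2)},\qquad u_1=H\rho^{4/(d+2)^2},\qquad\text{which satisfy } h\le u_0\le u_1 .
\]

For a kernel $\Gamma$ supported in $Q(0,2u_1)$, consider $t^{-1}\sum_X\Gamma(y-X)$, summed over a sample of budget $t$ from $g$. Replace it by zero if the number $N$ of sample points in $Q(y,2u_1)$ exceeds a constant $N_0$. The result is bounded by $N_0\|\Gamma\|_\infty/t$. Its mean differs from $\Gamma*g(y)$ by at most $t^{-1}\|\Gamma\|_\infty(\E N)^{N_0+1}$. Since $\E N\le Ctu_1^d$ is a negative power of $t$, we can fix $N_0$, independently of $c_0$, so that this difference is smaller than each bias listed below. By \eqref{eq:kernel} we get three estimates:
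\[
\begin{array}{ccccc}
\toprule
\text{estimate}&\text{kernel}&\text{target}&\text{bound}&\text{bias}\\
\midrule
\widehat\Lambda_0&T_hK_{u_0}&\Lambda&Cc_0^2&O(\eps_t)\\[2pt]
\widehat\Lambda_1&T_hK_{u_1}&\Lambda&Cc_0^2\rho^{2d/(d+2)}&O(\rho^2H^s)\\[2pt]
\widetilde g&K_{u_0}&g(y)&C\rho^{-2d/(d+2)}&O(u_0^s)\\
\bottomrule
\end{array}
\]
In the first row we used $h^2u_0^{s-2}=c_0^2H^s\rho^{2(s+d)/(d+2)}$. Proposition~\ref{pro:local} supplies two copies $V,V'$ of a bounded estimate of $1/g(y)$, with mean $(1-\Delta)/g(y)$ and $\Delta=O(H^s)$. Compute all five estimates from independent samples, and put
\[
\widehat D=V\Big[\widehat\Lambda_0+\widehat\Lambda_1\big(1-\widetilde g\,V'\big)\Big].
\]
The bounds in the table give the first part of \eqref{eq:Dhat}. For the second part, note that $\E(1-\widetilde gV')=\Delta+O(u_0^s)$. Hence
\begin{align*}
\E\widehat D&=\frac{1-\Delta}{g(y)}\Big[\Lambda+O(\eps_t)+\big(\Lambda+O(\rho^2H^s)\big)\big(\Delta+O(u_0^s)\big)\Big]\\
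&=D(1-\Delta^2)+O\big(\eps_t+\rho^2H^{2s}+h^2u_0^s\big).
\end{align*}
Both $D\Delta^2$ and $\rho^2H^{2s}$ are $O(\eps_t)$, because $H^s\le\rho^\sigma$. Also $h^2u_0^s\le H^s\rho^{2+2s/(d+2)}\le\eps_t$. This proves \eqref{eq:Dhat}.

Finally, take independent copies $\widehat D_1,\widehat D_2,\dots$ and form
\[
\Omega=\sum_{i=0}^{\lceil s\rceil}\binom{1-k}{i}\widehat D_1\cdots\widehat D_i .
\]
Fix $c_0$ so small that $\Omega\in[0,2]$ always. Since $D=O(h^2)$ and $h^s\le\eps_t$, we have $\E\Omega=(1+D)^{1-k}+O(\eps_t)$. Keep the pair in \eqref{eq:raw} with probability $\Omega/2$, computed at $(Y,I)$ from fresh samples. The resulting density is $(a/2)f_j(y)^k(1+O(\eps_t))$. We have used a bounded number of samples of budget $t$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:pfupper}

\subsection{Keeping the weights in $[0,1]$}
Let $\chi_0$ be a smooth function that equals one on the unit ball and vanishes outside the ball of radius two. For a function $G$ that is smooth near $v_*$, and for small $\eta$, put
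\[
G_\eta(v)=G(v)\,\chi_0\big((v-v_*)/\eta\big).
\]
Suppose that $G$ vanishes to order $i\in\{1,2\}$ at $v_*$. Then $w\mapsto\eta^{-i}G_\eta(v_*+\eta w)$ has bounded support, and each of its derivatives is bounded uniformly in $\eta$. By rescaling, the Fourier transform of $G_\eta$ satisfies
\[
\int|\hg_\eta(\omega)|\,d\omega\le C\eta^i,\qquad \int|\omega|\,|\hg_\eta(\omega)|\,d\omega\le C\eta^{i-1}.
\]
For a sufficiently small constant $\eta$, Lemma~\ref{lem:fourier} applied to $G_\eta$ therefore gives $|W|\le1$ if $i=1$, and $|W'|\le1$ if $i=2$. The bound $B$ on the inputs comes from Proposition~\ref{pro:local} and does not depend on $\eta$. We fix such an $\eta$.

Call the pilot \emph{good} if $|x_j(y)-1|\le\eta_1$ for all $j$ and $y$. The constant $\eta_1$ is chosen so small that $x(y)$ is then within $\eta$ of $(1,\dots,1)$ and, when all powers are positive, $q(y)$ is within $\eta$ of $p$. A histogram on a sufficiently fine fixed grid, computed with budget $n/4$ and clipped to $[b,L]$, is good with probability at least $1-Ce^{-cn}$. This follows from the uniform continuity of $\cF$ and the Poisson Chernoff bound.

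\subsection{One trial}
We claim that, for a good pilot and large $t$, there is a trial with budget $O(t)$ whose output has subprobability density
\begin{equation}\label{eq:trial}
a'\pi_f(y)+O(t^{-\gamma/d}),\qquad a'\ge c,
\end{equation}
where $a'$ does not depend on $y$.

Suppose first that some power is negative. Draw $Y$ uniformly from $\T$. Let $\xi_l$ be estimates of $x(Y)$ from Proposition~\ref{pro:local} with budgets $t/(2l^2)$. Apply Lemma~\ref{lem:fourier}(a) to the function $v^\alpha-1$, cut off near $(1,\dots,1)$. This gives $|W|\le1$ with conditional mean $x(Y)^\alpha-1+O(t^{-s/d})$. Keep $Y$ with probability $c_*\hf(Y)^\alpha(1+W)/2$, for a small constant $c_*$. The output density is $(c_*/2)f^\alpha+O(t^{-s/d})$, which is \eqref{eq:trial}.

Suppose next that all powers are positive, and run the three steps of Section~\ref{sec:sampler} with $v_*=p$. Let $w_j(y)$ be the mean of $W'$ given $Y=y$ and $I=j$. Apply Lemma~\ref{lem:fourier}(b) with $\xi_0$ equal to the $j$-th unit vector with probability $q_j(y)$. Its mean is exactly $q(y)$, so
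\[
\sum_{j\in J}q_j(y)w_j(y)=G(q(y))+O(t^{-2s/d}).
\]
By Proposition~\ref{pro:power} and \eqref{eq:identity}, the output density is
\begin{align*}
\sum_{j\in J}af_j^k\,(1+O(\eps_t))\;\frac{c_*p_j\hf^{\,\alpha}}{\hf_j^{\,k}}\;\frac{1+w_j}{2}
&=\frac{ac_*}{2}\,\hf^{\,\alpha}S\sum_{j\in J}q_j(1+w_j)+O(\eps_t)\\
&=\frac{ac_*}{2}\,f^\alpha+O(\eps_t+t^{-2s/d}).
\end{align*}
Since $\gamma\le2s$, this is again \eqref{eq:trial}.

\subsection{Repeating the trials}\label{sec:repeat}
It suffices to treat large $n$. Run independent trials with parameters $t_i=c_1n/i^2$, for $1\le i\le n^{1/4}$, where $c_1$ is so small that their total budget is at most $n/4$. All $t_i$ are at least $c_1\sqrt n$. Return the first successful output, or a fixed point if there is none.

Given a good pilot, \eqref{eq:trial} shows that each trial succeeds with probability at least some $c_2>0$. Conditionally on success, its output is within $Ct_i^{-\gamma/d}$ of $\pi_f$ in total variation. The error of the sampler is therefore at most
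\[
Cn^{-\gamma/d}\sum_{i\ge1}(1-c_2)^{i-1}i^{2\gamma/d}+(1-c_2)^{\lfloor n^{1/4}\rfloor}+Ce^{-cn}\le Cn^{-\gamma/d}.
\]
The total budget, including the pilot, is at most $n/2$. A Poisson sample with this budget can be generated from $n$ draws of each factor, except with probability $Ce^{-cn}$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:pflower}

\subsection{Reduction to one cell}
In the three cases of \eqref{eq:gamma}, choose a set $J_0$ of factors as follows: one factor with a negative power, any one factor, or all factors. Put $\beta=\sum_{j\in J_0}\alpha_j$. Then $\beta<0$, $0<\beta<1$, or $\beta=A>1$, respectively. We let the factors in $J_0$ share one density $g$ and take the others uniform, so the target is proportional to $g^\beta$.

Fix a sampler with worst-case error $R$, and put $t=4mn$. Let $g=\lambda/\int\lambda$, where $|\lambda-1|\le1/2$. A Poisson process with intensity $t\lambda$ has at least $mn$ points except with probability $e^{-cn}$. Given their number, the points are i.i.d.\ from $g$. The sampler thus defines a rule that maps this process to a point $Y$, with error at most $r=R+e^{-cn}$ whenever $g\in\cF$. Since $R_n$ is nonincreasing, it suffices to prove that $r\ge ct^{-\gamma/d}$ for large $t$.

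Let $\chi:\R^d\to[0,1]$ be smooth, supported in $(0,1)^d$, and equal to one on $[1/4,3/4]^d$. Let $\cB$ consist of the functions $\chi(v)$, $v_i\chi(v)$ and $v_i^2\chi(v)$, for $1\le i\le d$. Partition $\T$ into cells of side $u$, where $1/u$ is an integer, and put
\[
a=c_1u^s,\qquad \mu=tu^d .
\]
We will always have $\mu\le1$. On each cell, identified with $[0,1]^d$ by rescaling, set $\lambda=1+\theta$. The function $\theta$ is uniform on the finite set $\Theta=\{0\}\cup\{\pm a\psi:\psi\in\cB\}$, independently across cells. If $c_1$ is a small constant, then $g\in\cF$ for every realization.

For every realization, the total variation norms of $P_f-\pi_f$ restricted to the cells sum to at most $2r$. So there is a cell $Q$ on which the expected norm is at most $2ru^d$. Given any one value of $\theta$ on $Q$, the conditional expected norm is at most $2|\Theta|ru^d$. We fix this cell and use its rescaled coordinates.

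Let $\cX$ be the part of the process inside $Q$. Under $\theta=0$ it is a Poisson process of intensity $\mu$ on $[0,1]^d$. After averaging over the other cells, the conditional law of $Y$ given $\cX$ does not depend on the value of $\theta$ on $Q$. Write $\E$ for expectation under $\theta=0$ on $Q$, and put
\[
\langle Z\rangle=u^{-d}\,\E\big[Z\,\mathbf 1\{Y\in Q\}\big].
\]
For $\psi\in\cB$, a test function $\varphi:[0,1]^d\to[0,1]$ and $|\tau|\le a$, define
\[
F(\tau)=\Big\langle\varphi(Y)\,e^{-\mu\tau\int\psi}\prod_{X\in\cX}\big(1+\tau\psi(X)\big)\Big\rangle,\qquad
T(\tau)=z_\psi(\tau)\int\varphi\,(1+\tau\psi)^\beta .
\]
Here $z_\psi(\tau)$ is the mean of $1/\int_\T\lambda^\beta$ when $\theta=\tau\psi$ on $Q$. The exponential and the product in $F$ form the Poisson likelihood ratio. Thus $u^dF(\tau)$ and $u^dT(\tau)$ are the averaged integrals of $\varphi$ under the output law and under the target. By the choice of $Q$,
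\begin{equation}\label{eq:close}
|F(\tau)-T(\tau)|\le Cr\qquad\text{for }\tau\in\{-a,0,a\}.
\end{equation}
For large $t$, the number $z=z_\psi(0)$ lies in $[1/2,2]$, and it does not depend on $\psi$. The first three derivatives of $z_\psi$ are $O(u^d)$, since only one cell depends on $\tau$. Taking $\varphi=1$ in \eqref{eq:close} gives $\langle1\rangle\le C$.

Below we name a value for $u$. We take the largest reciprocal of an integer not exceeding it, which is smaller by a factor of at most two.

\subsection{The first three obstructions}
Take $\psi=\chi$, and let $\varphi$ be the indicator of $[1/4,3/4]^d$. Mark each point $X\in\cX$ independently with probability $\chi(X)$, and let $N$ be the number of marked points. It is Poisson with mean $\bar\mu=\mu\int\chi$. Then
\begin{equation}\label{eq:FT}
e^{\bar\mu\tau}F(\tau)=\big\langle\varphi(Y)(1+\tau)^N\big\rangle,\qquad
T(\tau)=2^{-d}z_\chi(\tau)(1+\tau)^\beta .
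\end{equation}

\noindent{\bf Case 1: $\beta<0$.} Take $u=c_2t^{-1/d}$, with $c_2$ so small that $\mu\le\min\{1,|\beta|/2\}$. By \eqref{eq:FT}, $e^{\bar\mu\tau}F(\tau)$ is nondecreasing. On $[0,a]$, the derivative of $e^{\bar\mu\tau}T(\tau)$ is $2^{-d}z(\bar\mu+\beta+o(1))\le-c$. Comparing $\tau=0$ with $\tau=a$ in \eqref{eq:close} gives $r\ge ca\ge ct^{-s/d}$.

\medskip
\noindent{\bf Case 2: $0<\beta<1$.} Take $u=c_2t^{-1/d}$, with $c_2$ so small that $(\mu+\beta)^2-\beta\le-\beta(1-\beta)/2$. By \eqref{eq:FT}, $e^{\bar\mu\tau}F(\tau)$ is convex. On $[-a,a]$, the second derivative of $e^{\bar\mu\tau}T(\tau)$ is $2^{-d}z((\bar\mu+\beta)^2-\beta+o(1))\le-c$. Comparing second differences gives $r\ge ca^2\ge ct^{-2s/d}$.

\medskip
\noindent{\bf Case 3: $\beta>1$ and $s\le2$.} Take $u=c_2t^{-k/((k-1)d)}$. We separate the event $N\ge k$ and use $(1+a)^N-1\le aN2^N$ on it. This gives
\[
F(a)-(1+a)^{k-1}F(0)\le au^{-d}\,\E\big[N2^N\mathbf 1\{N\ge k\}\big]\le Cau^{-d}\mu^k\le Cac_2^{(k-1)d},
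\]
where $C$ does not depend on $c_2$. On the other hand,
\[
T(a)-(1+a)^{k-1}T(0)=2^{-d}za\,(\beta-k+1+o(1)),
\]
and $\beta>k-1$. For small $c_2$, \eqref{eq:close} yields $r\ge ca\ge ct^{-sk/((k-1)d)}=ct^{-\gamma/d}$.

\subsection{The elbow}
It remains to treat $\beta>1$ and $s>2$. With $H$ and $\rho$ as in \eqref{eq:scales}, take
\[
u=c_2H\rho^{2/(d+2)},\qquad \delta=c_3\rho H/u,
\]
where $c_2,c_3\le1$ are chosen at the end. The constants $C$ and $O(\cdot)$ below do not depend on $c_2$ or $c_3$. As $t\to\infty$, both $\mu$ and $\delta$ decay like negative powers of $t$. Moreover,
\begin{equation}\label{eq:elbowscales}
\frac{\mu}{\delta^2}\le\frac{c_2^{d+2}}{c_3^2},\qquad \frac{a^2}{\delta^2}\to0,\qquad a\delta^2\asymp H^s\rho^{2(s+d)/(d+2)}=t^{-\gamma/d}.
\end{equation}
The middle statement holds because $a=O(\rho^2)$ and $\delta\ge c_3\rho$.

\medskip
\noindent{\bf Linearization.} Let $N=|\cX|$. For $|\tau|\le a$, we have $|F'''(\tau)|\le C\langle(1+N)^32^N\rangle$. Since $\mu$ decays like a power of $t$, there is a constant $N_0$ such that, for large $t$,
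\[
u^{-d}\,\E\big[(1+N)^32^N\mathbf 1\{N>N_0\}\big]\le Cu^{-d}\mu^{N_0+1}\le1 .
\]
Together with $\langle1\rangle\le C$, this shows that $F'''$ is bounded. So is $T'''$. Symmetric differences in \eqref{eq:close} therefore give $F'(0)=T'(0)+O(a^2+r/a)$. Here
\[
F'(0)=\Big\langle\varphi(Y)\sum_{X\in\cX}\psi(X)\Big\rangle+O(\mu),\qquad
T'(0)=z\beta\int\varphi\psi+O(u^d).
\]
Put $\Delta=\mu+a^2+r/a$, and note that $u^d\le\mu$. For all $\varphi,\psi\in\cB$ we obtain
\begin{equation}\label{eq:linear}
\Big\langle\varphi(Y)\sum_{X\in\cX}\psi(X)\Big\rangle=z\beta\int\varphi\psi+O(\Delta).
\end{equation}
Let $|\cdot|$ denote the Euclidean norm. Expand $|X-Y|^2=\sum_i(X_i^2-2X_iY_i+Y_i^2)$ and apply \eqref{eq:linear} to each term. The main terms cancel, so
\begin{equation}\label{eq:second}
\Big\langle\chi(Y)\sum_{X\in\cX}\chi(X)\,|X-Y|^2\Big\rangle=O(\Delta).
\end{equation}

\noindent{\bf Counting the points near the output.} Consider the left side of \eqref{eq:linear} with $\varphi=\psi=\chi$. All its terms are nonnegative. By \eqref{eq:second}, the points with $|X-Y|>\delta$ contribute at most $C\Delta/\delta^2$.

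Let $N_\delta$ be the number of points with $|X-Y|\le\delta$. Each has $\chi(X)\le\chi(Y)+C\delta$, so together they contribute at most
\[
(k-1)\langle\chi(Y)^2\rangle+C\delta+\big\langle N_\delta\mathbf 1\{N_\delta\ge k\}\big\rangle .
\]
By \eqref{eq:close} at $\tau=0$, we have $\langle\chi(Y)^2\rangle=z\int\chi^2+O(r)$. If $N_\delta\ge k$, each of these points is the first member of a $k$-tuple of distinct points of $\cX$ within distance $2\delta$ of it. The expected number of such tuples is at most $\mu^k(4\delta)^{(k-1)d}$, whatever the rule for $Y$. Hence
\[
\big\langle N_\delta\mathbf 1\{N_\delta\ge k\}\big\rangle\le u^{-d}\mu^k(4\delta)^{(k-1)d}=(4c_3)^{(k-1)d}.
\]
Inserting these bounds in \eqref{eq:linear} gives
\[
z(\beta-k+1)\int\chi^2\le C\Big(\frac{\mu}{\delta^2}+\frac{a^2}{\delta^2}+\frac{r}{a\delta^2}+\delta\Big)+(4c_3)^{(k-1)d}.
\]
The left side is at least a positive constant. Choose first $c_3$ and then $c_2$ sufficiently small. By \eqref{eq:elbowscales}, for large $t$ the terms that do not involve $r$ add up to less than half of that constant. Therefore $r\ge ca\delta^2\ge ct^{-\gamma/d}$. \qed

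\section{Proof of Corollary~\ref{cor:vanish}}
Here $k=A$ and $J=\{1,\dots,m\}$. Apply Lemma~\ref{lem:cluster} with $h$ as in \eqref{eq:scales}. As in Section~\ref{sec:pfpower}, the first factor $a$ in \eqref{eq:cluster} lies in $[c,C]$, and this uses only $f_j\le L$. Keep the cluster only if its labels equal one fixed sequence in which $j$ occurs $\alpha_j$ times. The first point then has density $af^\alpha+O(h^s)$. Since $\int f^\alpha\ge b$, this is \eqref{eq:trial}, and Section~\ref{sec:repeat} gives the upper bound. No pilot is needed, and no step depends on $s$.

The instances in Section~\ref{sec:pflower} satisfy $\int f^\alpha=\int g^A\ge1$ by Jensen's inequality. They belong to the new class, so the lower bound also holds. \qed

\end{document}
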